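\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}{Observation}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Explicit two-deletion codes from a single quadratic checksum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guruswami and H\aa stad that two deletions can be corrected by efficiently encodable binary codes of length $n$ and redundancy $4\log_2 n+O(\log\log n)$. We cut a string into blocks $X_1,X_2,\dots$ of about $4\log_2 n$ bits and use one checksum, $X_1X_2+X_2X_3+\cdots$ modulo a prime. If two strings differ for the last time in some block, their checksums agree for at most one value of the next block, and the encoder avoids that value. The proof needs no case analysis of the deleted bits, no family of hash functions, and no derandomization.
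\end{abstract}

\tableofcontents

\section{Introduction}

A set $C\subseteq\{0,1\}^n$ is a \emph{$k$-deletion code} if each of its words can still be identified after losing up to $k$ bits at unknown positions. Its \emph{redundancy} is $n-\log|C|$, where all logarithms are to base two. We call the code \emph{explicit} if it is the image of a one-to-one map on $\{0,\dots,|C|-1\}$ that is computable in deterministic $\mathrm{poly}(n)$ time. Throughout, $k$ is fixed and $n$ grows.

Levenshtein~\cite{Lev66} showed that redundancy $k\log n-O(1)$ is necessary, and that a greedy search, taking exponential time, achieves $2k\log n+O(1)$. He also showed that the checksum $\sum_i ix_i$ of Varshamov and Tenengolts~\cite{VT65} meets the lower bound when $k=1$. For $k\ge2$, En Gad~\cite{EG26} has recently lowered the existential bound to $(2k-1)\log n+O(\log\log n)$.

For $k\ge2$, the first explicit codes of logarithmic redundancy are due to Brakensiek, Guruswami and Zbarsky~\cite{BGZ18}. For two deletions, the coefficient of $\log n$ was brought down to $8$ in~\cite{GS19}, to $7$ in~\cite{SRB20}, and then to $4$ by Guruswami and H\aa stad~\cite{GH21}. Their proof follows three checksums as the missing bits move along the string. It splits into cases according to the values of these bits and their effect on the runs, and settles the hardest case with a regularity condition and further local checksums. Sun and Ge~\cite{SG24} gave another construction based on higher-order checksums.

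Three recent papers reach the leading term $2k\log n$ for every $k$, and for more general errors. Taking $k=2$ in them gives the simplest earlier proofs that we know of. Bui, Wang, Hagiwara and Vu~\cite{BWHV26} and Xie and Chen~\cite{XC26} hash the message in two stages: they evaluate a polynomial, and then shorten the result with a second hash family. The hashing is tailored to the message, so a seed is stored in a protected suffix. Its cost is won back by letting the choice among good seeds carry message bits. Gabrys, Singhvi and Yaakobi~\cite{GSY26} instead construct one linear hash by the method of conditional expectations and search for a good coset. They then index the codewords in that coset using signed counts of solutions to affine systems.

\medskip\noindent\textbf{Our results.}
We give a simpler proof of the main theorem of~\cite{GH21}, in the following form. (The size stated there is $\Omega(2^nn^{-4}(\log n)^{-10})$.)

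\begin{theorem}\label{thm:intro}
There is an explicit two-deletion code $C\subseteq\{0,1\}^n$ whose redundancy is at most $4\log n+4\log\log n+O(1)$.
\end{theorem}

Our checksum is given by a formula: cut the string into blocks, and add up the products of adjacent blocks modulo a prime. Suppose that two strings could be confused, and look at the block just after the last one in which they differ. This block is the same in both strings, and the difference of the two checksums is a nonconstant linear function of it. So only one value of this block causes a collision. That value depends only on the earlier blocks, and an encoder writing from left to right can skip it.

This one linear congruence replaces the case analysis and local checksums of~\cite{GH21}, both hashing stages of~\cite{BWHV26,XC26}, and the matrix construction, coset search and signed counting of~\cite{GSY26}. The only outside fact we use is Bertrand's postulate.

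The surrounding ideas are borrowed. Fixing one checksum, and encoding only into strings that it separates from their confusable neighbors, is the plan of~\cite{GSY26}. Letting the message select among the values that avoid a collision is the seed recycling of~\cite{BWHV26,XC26}, a form of enumerative coding~\cite{Cov73}. In their language, the new point is that every block can serve as the seed for the block before it. Protecting a short checksum with a second code is standard~\cite{BGZ18,GH21}, and we use a greedy code for this, as in~\cite{BWHV26,XC26}. Sums of products of blocks have long been used to detect additive errors~\cite{KN89}.

Our contribution is the proof rather than the bound. The same redundancy appears in~\cite{BWHV26}, and~\cite{GSY26} removes the $\log\log n$ term by avoiding the second code. Our encoder and decoder run in polynomial time, but they are much slower than those of~\cite{GH21}. It would be interesting to know whether a similar checksum can reach the existential bound of~\cite{EG26}.

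\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prelims} contains the standard reduction and defines the checksum. Section~\ref{sec:main} proves Theorem~\ref{thm:intro}, and ends with remarks on decoding and on more deletions.

\section{Preliminaries}\label{sec:prelims}

Two strings of the same length $t$ are \emph{confusable} if they have a common subsequence of length at least $t-2$. In particular, every string is confusable with itself. A two-deletion code is a set in which no two distinct strings are confusable.

\begin{obs}\label{obs:count}
Let $u$ have length $t\ge2$. A string $v$ confusable with $u$ is determined by the two positions deleted from $u$, the two positions deleted from $v$, and the two bits of $v$ in the latter positions. Hence there are at most $4\binom t2^2\le t^4$ such strings.
\end{obs}

\begin{obs}\label{obs:cut}
If two strings are confusable, then so are their prefixes of any given length $s$. Indeed, each prefix loses at most two bits, so for $s>2$ both contain the first $s-2$ bits of the common subsequence. The same holds for suffixes.
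\end{obs}

We fix the parameters
\[
b=\lceil4\log n\rceil+3,\qquad \ell=2b+1+\lceil4\log(3b)\rceil,\qquad N=n-\ell+b .
\]
Since the theorem is asymptotic, we may assume that $\ell\le3b<n$, and hence $b<N<n$. Let $p$ be the smallest prime above $2^b$. Bertrand's postulate gives $p<2^{b+1}$, so trial division finds $p$ in $\mathrm{poly}(n)$ time.

\subsection{Reduction to a known checksum and last block}

The following lemma lets us assume that the receiver knows the checksum of a string and its last $b$ bits.

\begin{lemma}\label{lem:reduce}
Let $f:\{0,1\}^N\to\{0,\dots,p-1\}$ be computable in $\mathrm{poly}(n)$ time, and let $S\subseteq\{0,1\}^N$. Suppose that any two distinct confusable strings in $S$ differ in their last $b$ bits or in their value of $f$. Then there is a one-to-one map $E:S\to\{0,1\}^n$, computable in $\mathrm{poly}(n)$ time, whose image is a two-deletion code.
\end{lemma}

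\begin{proof}
Go through $\{0,1\}^\ell$ in lexicographic order, keeping each string that is not confusable with one kept earlier. This takes time $2^{O(\ell)}=\mathrm{poly}(n)$. By Observation~\ref{obs:count}, we keep at least $2^\ell/\ell^4\ge2^{2b+1}>2^bp$ strings. Assign them in order to the pairs $(B,h)\in\{0,1\}^b\times\{0,\dots,p-1\}$, and let $A(B,h)$ be the string assigned to $(B,h)$. Writing $x=wB$, where $B$ consists of the last $b$ bits, define
\[
E(x)=w\,A(B,f(x)).
\]
This string has length $N-b+\ell=n$.

Suppose that $x=wB$ and $x'=w'B'$ lie in $S$, and that $E(x)$ and $E(x')$ are confusable. By Observation~\ref{obs:cut}, their last $\ell$ bits are confusable and therefore equal. Thus $B=B'$ and $f(x)=f(x')$. By the same observation $w$ and $w'$ are confusable, and hence so are $wB$ and $w'B$. The hypothesis on $S$ now gives $x=x'$.
\end{proof}

\subsection{A block based checksum}

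Cut a nonempty string $u$ into \emph{blocks} $U_1,\dots,U_m$, where $U_1$ has between $1$ and $b$ bits and every later block has exactly $b$ bits. Read each block as an integer written in binary, and define
\begin{equation}\label{eq:f}
f(u)=(U_1U_2+U_2U_3+\dots+U_{m-1}U_m)\bmod p .
\end{equation}
Appending a $b$-bit block $B$ to $u$ adds the term $U_mB$. So if $v$ has the same length as $u$ and its last block is $V_m$, then
\begin{equation}\label{eq:step}
f(uB)-f(vB)\equiv f(u)-f(v)+(U_m-V_m)\cdot B\pmod p .
\end{equation}

\section{Correcting two deletions with one checksum}\label{sec:main}

We apply \eqref{eq:step} twice. When $U_m\ne V_m$, nearly every choice of $B$ makes the checksums differ. When $U_m=V_m$, no choice of $B$ changes their difference.

\subsection{When the last blocks differ}

\begin{definition}[Rivals and safety]
A \emph{rival} of $u$ is a string that is confusable with $u$ and has a different last block. A block $B\in\{0,1\}^b$ is \emph{safe after $u$} if $f(uB)\ne f(vB)$ for every rival $v$ of $u$. A string with blocks $X_1,\dots,X_m$ is \emph{safe} if, for $1\le i<m$, the block $X_{i+1}$ is safe after the prefix formed by the first $i$ blocks.
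\end{definition}

\begin{lemma}\label{lem:few}
If $u$ has length between $1$ and $n$, then all but at most $D:=4bn^3$ of the $2^b$ blocks are safe after $u$. The safe blocks can be listed in $\mathrm{poly}(n)$ time.
\end{lemma}

\begin{proof}
For a rival $v$ we have $0<|U_m-V_m|<p$, so the right side of \eqref{eq:step} vanishes modulo $p$ for at most one block $B$. It is therefore enough to show that $u$ has at most $D$ rivals.

This is clear if $u$ is a single bit. Otherwise, describe a rival $v$ as in Observation~\ref{obs:count}. One of the two pairs of positions must meet the last block. If neither did, the common subsequence would end in both $U_m$ and $V_m$, forcing $U_m=V_m$. There are $2$ ways to say which pair meets the last block, at most $bn$ choices for that pair, at most $n^2/2$ for the other pair, and $4$ for the bits. The product is $D$.

To list the safe blocks, generate the rivals from these descriptions and test each of the $2^b<16n^4$ blocks against them.
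\end{proof}

\subsection{When the last blocks agree}

\begin{lemma}\label{lem:separate}
Let $x$ be safe, and let $x'\ne x$ be confusable with $x$ and have the same last block. Then $f(x)\ne f(x')$.
\end{lemma}

\begin{proof}
Cut both strings just after the last block in which they differ. At least one block follows the cut, so $x=uBz$ and $x'=vBz$, where $B$ is a block and $z$ is a possibly empty sequence of blocks. By Observation~\ref{obs:cut}, $v$ is a rival of $u$. Since $x$ is safe, $f(uB)\ne f(vB)$. Now append the blocks of $z$ one at a time. Before each step the two strings end in the same block, so by \eqref{eq:step} the difference of their checksums stays the same modulo $p$.
\end{proof}

\subsection{Encoding into safe strings}

It remains to turn messages into safe strings. So few blocks are unsafe that skipping all of them costs at most one bit in total.

\begin{lemma}\label{lem:encode}
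There is a one-to-one map from $\{0,\dots,2^{N-1}-1\}$ to the safe strings of length $N$ that is computable in $\mathrm{poly}(n)$ time.
\end{lemma}

\begin{proof}
Write $N=c+rb$ with $1\le c\le b$, so that $r\ge1$. Since $rb\le n$, we have $rD\le4n^4\le2^{b-1}$, and hence
\[
2^c(2^b-D)^r=2^N\Bigl(1-\frac D{2^b}\Bigr)^r\ge2^N\Bigl(1-\frac{rD}{2^b}\Bigr)\ge2^{N-1}.
\]
We can thus write the message in mixed radix as $(a_0,a_1,\dots,a_r)$, with $0\le a_0<2^c$ and $0\le a_i<2^b-D$ for $i\ge1$.

Start with $a_0$, written with $c$ bits. For $i=1,\dots,r$, append the $(a_i+1)$-st smallest block that is safe after the string built so far. By Lemma~\ref{lem:few}, this block exists and can be found in $\mathrm{poly}(n)$ time. The result is a safe string of length $N$. At the first digit where two messages differ, they select different blocks from the same list, so the map is one-to-one.
\end{proof}

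We can now prove Theorem~\ref{thm:intro}, which we restate in terms of size.

\begin{theorem}[Main]
There is an explicit two-deletion code of length $n$ with $\Omega(2^nn^{-4}(\log n)^{-4})$ codewords.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:separate}, the checksum \eqref{eq:f} and the set $S$ of safe strings of length $N$ satisfy the hypothesis of Lemma~\ref{lem:reduce}. Following the map of Lemma~\ref{lem:encode} by $E$ gives an explicit two-deletion code with $2^{N-1}$ codewords. Its redundancy is
\[
n-N+1=b+2+\lceil4\log(3b)\rceil=4\log n+4\log\log n+O(1).\qedhere
\]
\end{proof}

\medskip\noindent\textbf{Remark.} (Decoding.)
Suppose we receive $n-2$ bits of the codeword $w\,A(B,h)$; if more arrive, discard the surplus. The last $\ell-2$ of them form a subsequence of $A(B,h)$, which identifies $B$ and $h$. The first $n-\ell-2$ form a subsequence of $w$. Try the $O(n^2)$ ways of inserting two bits into this subsequence. By Lemma~\ref{lem:separate}, the only resulting string $w'$ with $f(w'B)=h$ is $w$. The first block of $wB$ is $a_0$, and the other digits of the message are read off from the lists of safe blocks. All of this takes $\mathrm{poly}(n)$ time.

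\medskip\noindent\textbf{Remark.} (More deletions.)
The proof applies to any fixed $k\ge2$, with sets of $k$ positions in place of pairs. The bound in Observation~\ref{obs:count} becomes $2^k\binom tk^2\le t^{2k}$, and the number of rivals is at most $2\cdot b\binom n{k-1}\cdot\binom nk\cdot2^k\le4bn^{2k-1}$. Replacing the coefficient $4$ by $2k$ in the definitions of $b$ and $\ell$ gives redundancy $2k\log n+2k\log\log n+O_k(1)$, which is the bound of~\cite{BWHV26} for deletions.

\end{document}
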